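\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\e{\varepsilon}
\def\rr{{\mathbb R}}
\def\Hd{{\mathcal H}^{d-1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\numberwithin{equation}{section}

\title{A direct proof of compactness and integral representation\\ for nonlocal energies on partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract.}
We give a short proof of a theorem of Alicandro, Fusco, and Leone on double-integral energies of finite-valued functions. The theorem states that, when the interaction kernels are comparable with radial approximations of the identity, a subsequence of the energies $\Gamma$-converges to a surface integral. We define the surface tension by minimizing, on small balls, among functions that are close in $L^1$ to a flat interface. The lower bound then follows by differentiating a measure, and the upper bound by covering the jump set with almost optimal balls. The proof uses neither the localization method nor any integral representation theorem.

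\section{Introduction}

Nonlocal energies whose interactions concentrate at short distances are expected to behave like local ones. The model result is the approximation of Sobolev seminorms by double integrals due to Bourgain, Brezis, and Mironescu \cite{BBM}, completed in $BV$ by D\'avila \cite{D} and studied by $\Gamma$-convergence by Ponce \cite{P}. For heterogeneous interactions there is in general no explicit limit, and one looks for a compactness and integral representation theorem. Such theorems are proved in \cite{AABPT} for limits on Sobolev spaces and in \cite{BDSTV} for free discontinuity problems.

If the unknown $u$ ranges in a finite set $Y\subset\rr^m$, the natural limits are the energies on partitions
\begin{equation}\label{intro:local}
\int_{S_u}\varphi(x,u^+,u^-,\nu_u)\,d\Hd
\end{equation}
of Ambrosio and Braides \cite{AB}. They are obtained from lattice systems in \cite{AG}, from fractional perimeters in \cite{ADM}, and from multiphase versions of the latter in \cite{GM}. Recently Alicandro, Fusco, and Leone \cite{AFL} treated the general class
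$$
F_\e(u)=\int_\Omega\int_\Omega K_\e(x,y,u(x),u(y))\frac{|u(y)-u(x)|}{|y-x|}\,dx\,dy,
$$
where $K_\e$ is only assumed to be Borel and comparable with a radial approximation of the identity. Their main result \cite[Theorem 3.1]{AFL} says that, along a subsequence, $F_\e$ has a $\Gamma$-limit of the form \eqref{intro:local}.

Their proof, the only one we know of, follows the localization method. It first computes the $\Gamma$-limit of a family of reference energies, using \cite{P}. It then proves subadditivity of the $\Gamma$-limsup by averaging over layers and over level sets within each layer, deduces inner regularity, and applies the De Giorgi--Letta criterion. The integral form finally comes from the representation theorem of Bouchitt\'e, Fonseca, Leoni, and Mascarenhas \cite{BFLM}.

In this paper we prove the same result, Theorem \ref{main}, by writing down $\varphi$ and checking the two inequalities that define $\Gamma$-convergence. We never need to know in advance that the limit is a measure. The point is that the minimum problems defining $\varphi$ carry no boundary condition: competitors only have to be close in $L^1$ to a flat interface (Definition \ref{def:phi}). Every partition is therefore a competitor at almost all of its own jump points, which gives the lower bound with no cut-off argument. For the upper bound we insert almost optimal competitors into finitely many disjoint balls. The cost of cutting along a sphere is controlled by Fubini's theorem, because the radii for which the sphere separates $x$ from $y$ form an interval of length at most $|y-x|$, and this cancels the singular factor in the energy. Apart from three short estimates, proved in Section \ref{sec:ref}, we use only the textbook facts listed in Section \ref{sec:prel}.

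The underlying ideas have a history. The lower bound is an instance of the blow-up method of Fonseca and M\"uller \cite{FM}; in \cite[Section 3.1]{ADM} it is applied to fractional perimeters, with a constant defined through $L^1$-convergence to a half-space. Building recovery sequences from Vitali coverings is the idea behind the global method for relaxation \cite{BFM,BFLM}. The scheme closest to ours is that of Anza Hafsa and Mandallena \cite{AM}, who combine blow-up and Vitali coverings for sequences of local functionals on Sobolev spaces; see also \cite[Section 6]{RS} for recovery sequences in $BV$ obtained without the De Giorgi--Letta criterion. The papers \cite{BFM,BFLM,AM} work with Dirichlet problems, and so must also compare the minimum values for different boundary data, a step that is absent here. Choosing the cut by averaging is a form of Visintin's coarea formula \cite{V}, used for gluing in \cite[Section 3.3]{ADM} and in \cite[Section 5]{AFL}.

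\section{Notation and Preliminaries}\label{sec:prel}

Throughout, $d\ge1$, $\Omega\subset\rr^d$ is open, bounded, and Lipschitz, and $Y\subset\rr^m$ is finite. The open subsets of $\Omega$ form the class $\mathcal A(\Omega)$, and those with Lipschitz boundary the class $\mathcal A^{\rm reg}(\Omega)$. We write $B_r(x)$ and $\overline B_r(x)$ for open and closed balls, and $\omega_k$ for the measure of the unit ball of $\rr^k$, with $\omega_0=1$. For $x\in\rr^d$ and $p=(a,b,\nu)\in Y\times Y\times S^{d-1}$, the flat interface $u_{x,p}$ is the function
$$
u_{x,p}(y):=\begin{cases}a&\text{if }\langle y-x,\nu\rangle>0,\\ b&\text{otherwise.}\end{cases}
$$

The sets $L^1(A;Y)$ and $BV(A;Y)$ consist of the $Y$-valued functions in $L^1(A;\rr^m)$ and $BV(A;\rr^m)$. Thus $u\in BV(A;Y)$ exactly when all its level sets have finite perimeter in $A$. For such $u$ we let $S_u\subset A$ be the jump set and $p_u=(u^+,u^-,\nu_u)$ a Borel choice of the traces and the normal, defined $\Hd$-a.e.\ on $S_u$.

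For the following facts see \cite{AFP}: Theorems 2.63, 3.77, and 3.78 for (i), Proposition 3.21 for (ii), and Remark 3.25 for (iii).

\begin{theorem}\label{thm:BV}
Let $A\in\mathcal A(\Omega)$ and $u\in BV(A;Y)$.
\begin{itemize}
\item[(i)] The measure $\sigma:=\Hd\lfloor S_u$ is finite, $|Du|=|u^+-u^-|\,\sigma$, and for $\sigma$-a.e.\ $x$
\begin{equation}\label{blowup}
\lim_{r\to0}\frac{\sigma(B_r(x))}{\omega_{d-1}r^{d-1}}=\lim_{r\to0}\frac{\sigma(\overline B_r(x))}{\omega_{d-1}r^{d-1}}=1,
\qquad
\lim_{r\to0}\frac{\|u-u_{x,p_u(x)}\|_{L^1(B_r(x))}}{r^d}=0.
\end{equation}
\item[(ii)] If $A\in\mathcal A^{\rm reg}(\Omega)$, then $u$ has an extension $\bar u\in BV(\rr^d;\rr^m)$ with $|D\bar u|(\partial A)=0$.
\item[(iii)] If $w\in BV(\rr^d;\rr^m)$, $E$ is a bounded Borel set, and $|z|<\tau$, then
$$
\int_E|w(x+z)-w(x)|\,dx\le|z|\,|Dw|(E+B_\tau(0)).
$$
\end{itemize}
\end{theorem}

We also need the differentiation and covering theorems of Besicovitch and Vitali \cite[Theorems 2.22 and 2.19]{AFP}.

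\begin{theorem}\label{thm:Bes}
Let $\sigma$ and $\lambda$ be finite positive Borel measures on $A\in\mathcal A(\Omega)$.
\begin{itemize}
\item[(i)] For $\sigma$-a.e.\ $x$, the ratio $\lambda(\overline B_r(x))/\sigma(\overline B_r(x))$ converges as $r\to0$ to $\frac{d\lambda}{d\sigma}(x)$, the density of the part of $\lambda$ that is absolutely continuous with respect to $\sigma$.
\item[(ii)] Let $\mathcal F$ be a family of closed balls in $A$ such that $\sigma$-a.e.\ point is the center of arbitrarily small balls of $\mathcal F$. Then, for every $\eta>0$, finitely many pairwise disjoint balls of $\mathcal F$ cover $A$ up to a set of $\sigma$-measure less than $\eta$.
\end{itemize}
\end{theorem}

The only fact about $\Gamma$-convergence that we use, besides its definition, is \cite[Theorem 8.5]{DM}.

\begin{theorem}\label{thm:Gamma}
Every sequence of $[0,+\infty]$-valued functions on a separable metric space has a $\Gamma$-convergent subsequence.
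\end{theorem}

\section{Setting of the problem and main result}

The assumptions are those of \cite{AFL}. For $\e>0$, let $\rho_\e:\rr^d\to[0,+\infty)$ be radial Borel functions with
\begin{equation}\label{kernels}
\int_{\rr^d}\rho_\e(z)\,dz=1,\qquad \lim_{\e\to0}\int_{|z|>\tau}\rho_\e(z)\,dz=0\quad\text{for all }\tau>0 .
\end{equation}
The kernels $K_\e:\Omega\times\Omega\times Y\times Y\to[0,+\infty]$ are Borel, and there are constants $C_1,C_2>0$ such that, for a.e.\ $(x,y)$ and all $a\ne b$ in $Y$,
\begin{itemize}
\item[(H1)] $K_\e(x,y,a,b)\ge C_1\rho_\e(y-x)$;
\item[(H2)] $K_\e(x,y,a,b)\le C_2\rho_\e(y-x)$.
\end{itemize}
For a Borel set $E\subset\Omega$ and $u\in L^1(E;Y)$ we put
$$
F_\e(u,E):=\int_E\int_E K_\e(x,y,u(x),u(y))\frac{|u(y)-u(x)|}{|y-x|}\,dx\,dy,
$$
the integrand being $0$ where $u(x)=u(y)$. The reference energy $G_\e(u,E)$ is the same integral with $\rho_\e(y-x)$ in place of $K_\e$. Both are increasing in $E$, and $C_1G_\e\le F_\e\le C_2G_\e$.

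\begin{theorem}\label{main}
Assume \eqref{kernels}, {\rm(H1)}, and {\rm(H2)}, and let $\e_j\to0$. One can find a subsequence $(\e_{j_k})$ and a bounded Borel function $\varphi:\Omega\times Y\times Y\times S^{d-1}\to[0,+\infty)$ with the following property. For every $A\in\mathcal A^{\rm reg}(\Omega)$, the functionals $F_{\e_{j_k}}(\cdot,A)$ $\Gamma$-converge on $L^1(A;Y)$, in the strong $L^1$ topology, to
\begin{equation}\label{limit}
F(u,A):=\begin{cases}\displaystyle\int_{S_u\cap A}\varphi(x,u^+,u^-,\nu_u)\,d\Hd&\text{if }u\in BV(A;Y),\\[2mm]
+\infty&\text{otherwise.}\end{cases}
\end{equation}
\end{theorem}

This contains both assertions of \cite[Theorem 3.1]{AFL}: the first is the case $A=\Omega$, and the second is the case where $u$ is the restriction to $A$ of a function in $BV(\Omega;Y)$.

\section{Three estimates for the reference energies}\label{sec:ref}

In this section $\e_k\to0$ is an arbitrary sequence, and we write $\rho_k,G_k$ for $\rho_{\e_k},G_{\e_k}$. By \eqref{kernels},
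\begin{equation}\label{dirac}
\int_{\rr^d}\rho_k(z)\psi(z)\,dz\to0\qquad\text{if $\psi$ is bounded, Borel, and }\lim_{z\to0}\psi(z)=0 .
\end{equation}
Moreover, distant points do not interact in the limit. Indeed, for every $\tau>0$ the pairs $(x,y)$ with $|y-x|\ge\tau$ contribute to $G_k(u,E)$ at most
\begin{equation}\label{far}
\frac{|\Omega|\diam Y}{\tau}\int_{|z|\ge\tau}\rho_k(z)\,dz,
\end{equation}
which is independent of $u$ and $E$ and tends to $0$.

The first two estimates are classical, and their proofs follow ideas of \cite{BBM,D}.

\begin{proposition}\label{prop:BV}
Let $A\in\mathcal A(\Omega)$, let $u_k\to u$ in $L^1(A;Y)$, and suppose that $L:=\sup_kG_k(u_k,A)$ is finite. Then $u\in BV(A;Y)$.
\end{proposition}

\begin{proof}
Fix $\zeta\in C_c^\infty(A)$ with $|\zeta|\le1$, and $0<\tau<\dist(\supp\zeta,\partial A)$. The matrices $M_k:=\int_Au_k\otimes\nabla\zeta\,dx$ converge to $M:=\int_Au\otimes\nabla\zeta\,dx$. For $0<|z|<\tau$,
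$$
\int_Au_k(x)\big(\zeta(x)-\zeta(x-z)\big)\,dx=\int_{\supp\zeta}\zeta(x)\big(u_k(x)-u_k(x+z)\big)\,dx .
$$
By Taylor's formula the left-hand side differs from $M_kz$ by at most $C_\zeta|z|^2$, with $C_\zeta$ independent of $k$. Hence
$$
\Big|M_k\frac z{|z|}\Big|\le\int_{A\cap(A-z)}\frac{|u_k(x+z)-u_k(x)|}{|z|}\,dx+C_\zeta|z| .
$$
Multiply by $\rho_k(z)$, integrate over $\{|z|<\tau\}$, and let $k\to\infty$. Since $\rho_k$ is radial, \eqref{kernels} and \eqref{dirac} show that the mean of $|M\theta|$ over $\theta\in S^{d-1}$ is at most $L$. This mean is a norm on $\rr^{m\times d}$, so $|\int_Au\otimes\nabla\zeta\,dx|\le C(d,m)L$. As $\zeta$ is arbitrary, $Du$ is a finite measure on $A$.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $A\in\mathcal A^{\rm reg}(\Omega)$, let $u\in BV(A;Y)$, and let $E$ be a relatively closed subset of $A$. Then $\limsup_kG_k(u,E)\le|Du|(E)$.
\end{proposition}

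\begin{proof}
Let $\bar u$ be the extension in Theorem \ref{thm:BV}(ii), and let $\tau>0$. By \eqref{far} and Theorem \ref{thm:BV}(iii),
$$
\limsup_kG_k(u,E)\le\limsup_k\int_{|z|<\tau}\rho_k(z)\int_E\frac{|\bar u(x+z)-\bar u(x)|}{|z|}\,dx\,dz\le|D\bar u|(E+B_\tau(0)).
$$
As $\tau\to0$ the right-hand side tends to $|D\bar u|(\overline E)$, which equals $|Du|(E)$ because $\overline E\setminus E\subset\partial A$.
\end{proof}

The third estimate bounds the interaction across a well-chosen sphere between a sequence $v_k$ placed inside and a function $u$ placed outside.

\begin{proposition}\label{prop:cut}
Let $B=B_r(x_0)\subset A\in\mathcal A(\Omega)$, let $u\in L^1(A;Y)$, and let $v_k\to v$ in $L^1(B;Y)$. For $0<s<r$ set
$$
I_k(s):=\int_{B_s(x_0)}\int_{A\setminus B_s(x_0)}\rho_k(y-x)\frac{|u(y)-v_k(x)|}{|y-x|}\,dy\,dx .
$$
Then for every $\eta\in(0,1)$ there are radii $s_k\in((1-\eta)r,r)$ such that
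$$
\limsup_kI_k(s_k)\le\frac1{\eta r}\|u-v\|_{L^1(B)} .
$$
\end{proposition}

\begin{proof}
A pair $(x,y)$ occurs in $I_k(s)$ only if $|x-x_0|<s\le|y-x_0|$, and these values of $s$ form an interval of length at most $|y-x|$. Extending $u$ by zero outside $A$, we get from Fubini's theorem
\begin{align*}
\int_0^rI_k(s)\,ds&\le\int_B\int_A\rho_k(y-x)|u(y)-v_k(x)|\,dy\,dx\\
&\le\|u-v_k\|_{L^1(B)}+\int_{\rr^d}\rho_k(z)\|u(\cdot+z)-u\|_{L^1(\rr^d)}\,dz .
\end{align*}
The last term tends to $0$ by \eqref{dirac} and the continuity of translations in $L^1$. Take for $s_k$ a point of $((1-\eta)r,r)$ at which $I_k$ does not exceed its mean over that interval.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $\mathcal B$ be the countable family of open balls contained in $\Omega$ that have rational center and radius. By Theorem \ref{thm:Gamma} and a diagonal argument, there is a subsequence $(\e_{j_k})$ such that
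$$
\Phi(\cdot,B):=\Gamma\text{-}\lim_kF_{\e_{j_k}}(\cdot,B)\quad\text{exists on $L^1(B;Y)$ for every }B\in\mathcal B .
$$
This is the subsequence of the theorem. From now on the index $k$ stands for $\e_{j_k}$. Observe that if $\overline B_r(x)\subset\Omega$ and $r'>r$, then
\begin{equation}\label{sandwich}
\overline B_r(x)\subset B\subset B_{r'}(x)\qquad\text{for some }B\in\mathcal B .
\end{equation}

\begin{definition}\label{def:phi}
Let $x\in\Omega$, $p\in Y\times Y\times S^{d-1}$, and $\delta>0$. A triple $(r,B,v)$, with $B\in\mathcal B$ and $v\in L^1(B;Y)$, is \emph{$\delta$-admissible for $(x,p)$} if
$$
0<r<\delta,\qquad\overline B_r(x)\subset B,\qquad\|v-u_{x,p}\|_{L^1(B_r(x))}<\delta r^d .
$$
We set
$$
\varphi_\delta(x,p):=\inf\Big\{\frac{\Phi(v,B)}{\omega_{d-1}r^{d-1}}:\ (r,B,v)\text{ is $\delta$-admissible for }(x,p)\Big\},
\qquad
\varphi(x,p):=\sup_{\delta>0}\varphi_\delta(x,p).
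$$
\end{definition}

The function $\varphi$ is bounded. Indeed, for $p=(a,b,\nu)$, small $r$, and $B$ as in \eqref{sandwich}, the triple $(r,B,u_{x,p})$ is $\delta$-admissible. By (H2) and Proposition \ref{prop:upper} with $A=E=B$,
$$
\Phi(u_{x,p},B)\le C_2|Du_{x,p}|(B)\le C_2|a-b|\,\omega_{d-1}(r')^{d-1},
$$
and letting $r'\to r$ gives $0\le\varphi(x,p)\le C_2|a-b|$.

It is also Borel. The pairs $(x,p)$ for which a given triple is $\delta$-admissible form an open set, by dominated convergence. Hence $\varphi_\delta$ is upper semicontinuous, and $\varphi=\sup_n\varphi_{1/n}$ by monotonicity in $\delta$.

Finally, $\varphi(x,a,b,\nu)=\varphi(x,b,a,-\nu)$, since the two flat interfaces agree a.e. Thus \eqref{limit} defines $F(u,A)$ unambiguously for every $A\in\mathcal A(\Omega)$. The next two propositions are the two inequalities of $\Gamma$-convergence.

\begin{proposition}\label{prop:liminf}
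If $A\in\mathcal A(\Omega)$ and $u_k\to u$ in $L^1(A;Y)$, then $F(u,A)\le\liminf_kF_k(u_k,A)$.
\end{proposition}

\begin{proof}
We may assume that the right-hand side is finite. Passing to a subsequence, which does not change $\Phi$, we may also assume that it is a limit and that the energies are bounded. Then $u\in BV(A;Y)$ by (H1) and Proposition \ref{prop:BV}. Let $\sigma:=\Hd\lfloor S_u$. The measures
$$
\lambda_k(E):=\int_E\int_AK_k(x,y,u_k(x),u_k(y))\frac{|u_k(y)-u_k(x)|}{|y-x|}\,dy\,dx,\qquad E\subset A,
$$
have total mass $F_k(u_k,A)$. Along a further subsequence they converge weakly$^*$ in $A$ to a measure $\lambda$ with $\lambda(A)\le\lim_kF_k(u_k,A)$.

Fix $\delta>0$ and a point $x$ at which \eqref{blowup} and Theorem \ref{thm:Bes}(i) hold. If $r<r'$ are small enough and $B$ is as in \eqref{sandwich}, then $\overline B_{r'}(x)\subset A$ and, by \eqref{blowup}, the triple $(r,B,u)$ is $\delta$-admissible for $(x,p_u(x))$. Therefore
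$$
\omega_{d-1}r^{d-1}\varphi_\delta(x,p_u(x))\le\Phi(u,B)\le\liminf_kF_k(u_k,B)\le\limsup_k\lambda_k(\overline B_{r'}(x))\le\lambda(\overline B_{r'}(x)).
$$
Let $r'\to r$, divide by $\sigma(\overline B_r(x))$, and let $r\to0$. Taking the supremum over $\delta$, we obtain
$$
\varphi(x,p_u(x))\le\frac{d\lambda}{d\sigma}(x)\qquad\text{for $\sigma$-a.e. }x .
$$
Integration with respect to $\sigma$ gives $F(u,A)\le\lambda(A)$.
\end{proof}

\begin{proposition}\label{prop:limsup}
If $A\in\mathcal A^{\rm reg}(\Omega)$ and $u\in BV(A;Y)$, there are $u_k\to u$ in $L^1(A;Y)$ such that $\limsup_kF_k(u_k,A)\le F(u,A)$.
\end{proposition}

\begin{proof}
Let $\sigma:=\Hd\lfloor S_u$ and $g(x):=\varphi(x,p_u(x))$, so that $F(u,A)=\int_Ag\,d\sigma$. By a diagonal argument it suffices to find, for every $\eta\in(0,1)$, functions $w_k\in L^1(A;Y)$ with
\begin{equation}\label{goal}
\limsup_k\|w_k-u\|_{L^1(A)}\le C\eta,\qquad\limsup_kF_k(w_k,A)\le\int_Ag\,d\sigma+C\eta .
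\end{equation}
Here and below, $C$ denotes constants independent of $\eta$ and $k$.

\medskip\noindent
\textbf{Choice of the balls.}
By \eqref{blowup} and Theorem \ref{thm:Bes}(i) with $\lambda=g\sigma$, for $\sigma$-a.e.\ $x$ every sufficiently small $r$ satisfies $\overline B_r(x)\subset A$ and
\begin{gather}
\omega_{d-1}r^{d-1}\le2\sigma(\overline B_r(x)),\qquad
\sigma\big(\overline B_r(x)\setminus B_{(1-\eta)r}(x)\big)\le d\,\eta\,\sigma(\overline B_r(x)),\label{good1}\\
\|u-u_{x,p_u(x)}\|_{L^1(B_r(x))}\le\eta^2r^d,\qquad
\omega_{d-1}r^{d-1}(g(x)+\eta)\le\int_{\overline B_r(x)}(g+2\eta)\,d\sigma .\label{good2}
\end{gather}
For the second inequality in \eqref{good1} we used $1-(1-\eta)^{d-1}<d\,\eta$.

Fix such a point $x$, and let $\delta\le\eta^2$ be so small that these properties hold for all $r<\delta$. Since $\varphi_\delta(x,p_u(x))\le g(x)$, some triple $(r,B,v)$ that is $\delta$-admissible for $(x,p_u(x))$ satisfies $\Phi(v,B)\le\omega_{d-1}r^{d-1}(g(x)+\eta)$. Take a recovery sequence for $\Phi(v,B)$ and restrict it to $B_r(x)$. By \eqref{good2} we obtain $v_k\to v$ in $L^1(B_r(x);Y)$ with
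\begin{equation}\label{good3}
\|v-u\|_{L^1(B_r(x))}\le2\eta^2r^d,\qquad\limsup_kF_k(v_k,B_r(x))\le\int_{\overline B_r(x)}(g+2\eta)\,d\sigma .
\end{equation}

Since $r<\delta$ and $\delta$ can be taken arbitrarily small, Theorem \ref{thm:Bes}(ii) applies to the balls $\overline B_r(x)$ so obtained. It gives finitely many balls $B^i=B_{r_i}(x_i)$ whose closures are pairwise disjoint, lie in $A$, and cover $A$ up to $\sigma$-measure $\eta$. Each $B^i$ satisfies \eqref{good1} and carries a sequence $v^i_k\to v^i$ satisfying \eqref{good3}. The set
$$
E:=A\setminus\bigcup_iB_{(1-\eta)r_i}(x_i)
$$
is relatively closed in $A$, and \eqref{good1} yields
\begin{equation}\label{sums}
\sigma(E)\le\eta+d\,\eta\,\sigma(A)\le C\eta,\qquad\sum_ir_i^{d-1}\le\frac{2\sigma(A)}{\omega_{d-1}}\le C .
\end{equation}

\medskip\noindent
\textbf{Construction of the sequence.}
Apply Proposition \ref{prop:cut} to $u$ and $v^i_k$ in each ball $B^i$. By \eqref{good3} we find radii $s^i_k\in((1-\eta)r_i,r_i)$ for which the corresponding integrals satisfy
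\begin{equation}\label{cross}
\limsup_kI^i_k(s^i_k)\le\frac{2\eta^2r_i^d}{\eta r_i}=2\eta\,r_i^{d-1}.
\end{equation}
Let $B^i_k:=B_{s^i_k}(x_i)$ and $E_k:=A\setminus\bigcup_iB^i_k\subset E$, and define
$$
w_k:=v^i_k\ \text{ in }B^i_k,\qquad w_k:=u\ \text{ in }E_k .
$$
By \eqref{good3}, $\limsup_k\|w_k-u\|_{L^1(A)}\le2\eta^2\sum_ir_i^d\le2\eta^2|A|/\omega_d$, which gives the first part of \eqref{goal}.

To estimate $F_k(w_k,A)$ we split $A\times A$ into four kinds of sets.
\begin{itemize}
\item The set $B^i_k\times B^i_k$ contributes at most $F_k(v^i_k,B^i)$.
\item The set $E_k\times E_k$ contributes at most $C_2G_k(u,E)$, by (H2).
\item The sets $B^i_k\times E_k$ and $E_k\times B^i_k$ contribute at most $C_2I^i_k(s^i_k)$ each, by (H2) and because $\rho_k$ is even.
\item The sets $B^i_k\times B^l_k$ with $i\ne l$ contribute $o(1)$ as $k\to\infty$, by (H2) and \eqref{far}, because the finitely many balls $B^i$ are at positive distance from each other.
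\end{itemize}
Adding up, and using \eqref{good3}, Proposition \ref{prop:upper}, and \eqref{cross}, we get
$$
\limsup_kF_k(w_k,A)\le\int_A(g+2\eta)\,d\sigma+C_2|Du|(E)+4C_2\,\eta\sum_ir_i^{d-1}.
$$
Since $|Du|\le(\diam Y)\,\sigma$, the second part of \eqref{goal} follows from \eqref{sums}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $A\in\mathcal A^{\rm reg}(\Omega)$. Proposition \ref{prop:liminf} is the $\Gamma$-liminf inequality. Proposition \ref{prop:limsup} provides a recovery sequence for $u\in BV(A;Y)$. For any other $u\in L^1(A;Y)$ we have $F(u,A)=+\infty$, and the constant sequence is a recovery sequence.
\end{proof}

\begin{remark}
Hypothesis (H1) was used only once, at the start of the proof of Proposition \ref{prop:liminf}, to show that $u\in BV(A;Y)$. Hence, if (H1) is dropped, the $\Gamma$-limit of $F_{\e_{j_k}}(\cdot,A)$ still exists at every $u\in BV(A;Y)$ and is given by the integral in \eqref{limit}.
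\end{remark}

\end{document}
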